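# A short proof of equidistribution towards the Green current

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayraktar proved that normalized pull-backs of a current with zero Lelong numbers, under a 1-regular meromorphic self-map of a compact Kähler manifold, converge to the Green current. We give a short proof that uses no volume estimates. It consists of a recursion for the mean of the logarithmic Jacobian, the inequality $x\le e^x$, and a monotone limit. The same argument answers a question of Bayraktar on currents of full Monge–Ampère mass.

## 1. Introduction

Let $(X,\omega)$ be a connected compact Kähler manifold of dimension $k$, normalized so that $\mu=\omega^k$ is a probability measure. Let $f:X\dashrightarrow X$ be a dominant meromorphic map. It is *1-regular* if $(f^n)^*=(f^*)^n$ on $H^{1,1}(X,\mathbb R)$ for all $n$. An eigenvalue is *simple* if it is a simple root of the characteristic polynomial.

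We reprove the main theorem of [B2], which is Theorem 1.1 there.

**Theorem 1.** *Let $f$ be 1-regular, and suppose that the spectral radius $\lambda>1$ of $f^*$ on $H^{1,1}(X,\mathbb R)$ is a simple eigenvalue. Let $\alpha$ be a class with $f^*\alpha=\lambda\alpha$ that contains a positive closed current whose Lelong numbers all vanish. Then there is a positive closed current $T_\alpha\in\alpha$ such that*
$$\lambda^{-n}(f^n)^*\theta\to T_\alpha\qquad\text{and}\qquad\lambda^{-n}(f^n)^*S\to T_\alpha$$
*for every smooth form $\theta\in\alpha$ and every positive closed current $S\in\alpha$ whose Lelong numbers all vanish.*

### Previous proofs

Guedj treated $X=\mathbb P^k$ in [G1], using lower bounds for the volumes of forward images of sets. He extended these bounds to Kähler manifolds in [G2] and used them to construct Green currents. On $\mathbb P^k$, Guedj and Zeriahi [GZ] derived the volume bounds from capacity estimates. For holomorphic maps of $\mathbb P^k$, Dinh and Sibony [DS] proved the convergence through estimates on the contraction of balls. Diller and Guedj [DG] proved the assertion about smooth forms for nef classes.

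The only proof of the whole of Theorem 1 that I know is Bayraktar's, which follows Guedj's method. It has five stages.

1. Bound $\|u\circ f^n\|_{L^1}$ for quasi-psh $u$, using [G2, Proposition 1.3].
2. Write the logarithmic Jacobian of $f^n$ as a difference of normalized quasi-psh functions plus a controlled constant.
3. Use Zeriahi's uniform version of Skoda's theorem to prove that $\mu(f^n(E))\ge(C_1\mu(E))^{C_2\lambda^n}$ for all Borel sets $E$.
4. Combine this with Kiselman's estimates for sublevel sets. This gives uniform integrability and, separately, convergence in measure of $\lambda^{-n}\varphi\circ f^n$, where $\varphi$ is a potential of $S$.
5. Invoke the existence theorem for Green currents from [B1].

### What is new

We replace stages 1–4 by a direct proof of one inequality. Put $\delta_n=\int_X(f^n)^*\omega\wedge\omega^{k-1}$.

**Proposition 2.** *Let $f$ be any dominant meromorphic self-map of $X$ such that, for some $\lambda>1$,*
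$$\delta_n=O(\lambda^n).\tag{G}$$
*Then there is a constant $C$ such that, for every Borel function $h\ge0$ and every $n\ge0$,*
$$\int_X h\circ f^n\,d\mu\ \le\ \int_X e^h\,d\mu+C\lambda^n .$$

The volume method needs to know how large the sets are on which the Jacobian of $f^n$ is small. Proposition 2 needs only one number, the mean of the logarithm of that Jacobian, and it gives $L^1$ convergence directly. Lemma 3 below, which controls this number, also reduces stage 5 to a few lines. No result from dynamics is quoted.

Some ingredients have earlier sources. Treating the logarithmic Jacobian as a difference of quasi-psh functions, and combining it with change of variables and convexity, goes back to Guedj [G1, G2]. Our use of $x\le e^x$ is a form of the classical entropy inequality. Iterating the potential with minimal singularities is taken from [B1].

## 2. Notation and classical facts

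Write $\langle u\rangle=\int_Xu\,d\mu$. The letter $C$ denotes constants independent of $n$. We identify functions that agree almost everywhere. Composition with a dominant map respects this identification.

For a smooth closed real $(1,1)$-form $\eta$, let $\mathrm{PSH}(\eta)$ be the set of quasi-psh functions $u\not\equiv-\infty$ with $\eta+dd^cu\ge0$. These functions are integrable and bounded above. Besides the $dd^c$-lemma and elementary properties of psh functions, we use three classical facts.

* **(A)** On a connected compact Kähler manifold, fix $\eta$ and a smooth nonnegative measure $\nu$. Then $\int u\,d\nu$ is bounded over all $u\in\mathrm{PSH}(\eta)$ with $\sup u=0$. (See [GZ].)
* **(B)** If a psh function $u$ has Lelong number less than $2$ at $x$, then $e^{-u}$ is integrable near $x$. (Skoda [S].)
* **(C)** A psh function defined outside an analytic set of codimension at least $2$ extends to a psh function across that set. (Grauert–Remmert [GR].)

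The mass $m(R)=\int_XR\wedge\omega^{k-1}$ of a closed $(1,1)$-current is a linear function of its class $\{R\}$. If $R\ge0$, then $\|\{R\}\|\le C\,m(R)$, and $m(R)=0$ only if $R=0$.

We recall the definition of the pull-back. Write a dominant meromorphic map $g:X\dashrightarrow X$ as $q\circ p^{-1}$, where $p,q:\Gamma\to X$ are the projections from a Kähler resolution of its graph. Then $g^*R=p_*q^*R$, where $q^*$ acts on local potentials. This is a linear operator on the space $\mathcal D$ of differences of positive closed $(1,1)$-currents. It preserves positivity, induces $g^*$ on cohomology, and sends smooth forms to forms with $L^1$ coefficients. If $u$ is a difference of quasi-psh functions, then so is $u\circ g$, and
$$g^*(dd^cu)=dd^c(u\circ g).\tag{1}$$

## 3. Proof of Proposition 2

**Lemma 3.** *There is a constant $C$ such that $|\langle u\circ f\rangle-\langle u\rangle|\le Ct$ for all $t>0$ and all $u\in\mathrm{PSH}(t\omega)$.*

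*Proof.* We may assume that $t=1$ and $\sup u=0$. Write $f=q\circ p^{-1}$. Since $q$ is surjective, $u\circ q$ is a $q^*\omega$-psh function on $\Gamma$ with supremum $0$. By (A), applied on $X$ and on $\Gamma$, both $\langle u\rangle$ and $\langle u\circ f\rangle=\int_\Gamma(u\circ q)\,p^*\mu$ are bounded. ∎

Let $D$ be the topological degree of $f$. Outside the indeterminacy set $I_n$ of $f^n$, define the normalized Jacobian $J_n$ by $(f^n)^*\omega^k=D^nJ_n\,\omega^k$. The chain rule and the change of variables formula give
$$J_{n+1}=J_1\cdot(J_n\circ f),\qquad\langle(w\circ f^n)\,J_n\rangle=\langle w\rangle\quad\text{for Borel }w\ge0.\tag{2}$$

**Lemma 4.** *Under (G), the function $\log J_n$ is integrable and $\langle\log J_n\rangle\ge-C\lambda^n$.*

*Proof.* In a holomorphic chart, $\mu$ has a smooth density $e^\rho$. A change of chart changes $\rho$ by a pluriharmonic function. So the forms $dd^c\rho$ define a global smooth form $\kappa$, a negative multiple of the Ricci form. Fix $A>0$ with $-A\omega\le\kappa\le A\omega$.

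Outside $I_n$, take charts at the source and the target, with densities $e^\rho$ and $e^{\rho'}$. Then
$$\log J_n=\log|\det(f^n)'|^2+\rho'\circ f^n-\rho-n\log D .$$
The first term is psh. Hence, on $X\setminus I_n$,
$$dd^c\log J_n\ \ge\ (f^n)^*\kappa-\kappa\ \ge\ -R_n,\qquad\text{where }R_n=A\big((f^n)^*\omega+\omega\big).$$

The current $R_n$ is positive and closed on $X$, with mass $O(\lambda^n)$. Write $R_n=\eta_n+dd^cb_n$ with $\eta_n$ harmonic and $b_n\in\mathrm{PSH}(\eta_n)$. A harmonic form depends linearly on its class, so $\eta_n\le C\lambda^n\omega$. The function $a_n=b_n+\log J_n$ is $\eta_n$-psh outside $I_n$. Since $\operatorname{codim}I_n\ge2$, it is $\eta_n$-psh on $X$ by (C).

Thus $\log J_n=a_n-b_n$ with $a_n,b_n\in\mathrm{PSH}(C\lambda^n\omega)$. In particular, $\log J_n$ is integrable. By (2) and Lemma 3, applied to $a_n$ and $b_n$,
$$\langle\log J_{n+1}\rangle=\langle\log J_1\rangle+\langle(\log J_n)\circ f\rangle\ \ge\ \langle\log J_n\rangle-C\lambda^n .$$
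Since $J_0=1$ and $\lambda>1$, summing these inequalities proves the lemma. ∎

*Proof of Proposition 2.* Apply $x\le e^x$ with $x=h\circ f^n+\log J_n$. Almost everywhere,
$$h\circ f^n\ \le\ (e^h\circ f^n)\,J_n-\log J_n .$$
Integrate, using (2) and Lemma 4. ∎

**Corollary 5.** *Assume (G). If $h\ge0$ and $e^{th}$ is integrable for every $t>0$, then $\lambda^{-n}h\circ f^n\to0$ in $L^1$.*

*Proof.* Proposition 2, applied to $th$, gives $\limsup_n\lambda^{-n}\langle h\circ f^n\rangle\le C/t$, with $C$ independent of $t$. Let $t\to\infty$. ∎

## 4. Proof of Theorem 1

Steps 1 and 2 are standard consequences of the hypotheses, and the proof in [B2] also relies on them. We prove them for completeness.

**Step 1. Condition (G) holds.** This is Perron–Frobenius theory for cones; compare [V]. Let $M=\lambda^{-1}f^*$, acting on $H^{1,1}(X,\mathbb R)$. By 1-regularity, it suffices to show that $\|M^n\|$ is bounded.

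Choose a basis of Kähler classes $\beta_i$, and let $\beta$ be their sum. Each class $M^n\beta_i$ contains a positive current, so $\|M^n\|\le C\,m(M^n\beta)$. Since $\det(I-sM)$ has a simple zero at $s=1$,
$$\sum_{n\ge0}s^n\|M^n\|\ \le\ C\,m\big((I-sM)^{-1}\beta\big)=O\Big(\frac1{1-s}\Big)\qquad\text{as }s\uparrow1 .$$
If $\|M^n\|$ were unbounded, the Jordan form would give $\|M^n\|\ge cn$ for some $c>0$. The sum would then be at least $cs/(1-s)^2$, a contradiction.

**Step 2. We have $(f^n)^*R=(f^*)^nR$ for every $R\in\mathcal D$.** By (1), this holds when $R$ is $dd^c$-exact. Kähler classes span $H^{1,1}(X,\mathbb R)$, so it remains to treat a Kähler form $R$.

In that case $(f^n)^*R$ has $L^1$ coefficients, and it agrees with the positive current $(f^*)^nR$ outside a proper analytic set. Hence $(f^*)^nR-(f^n)^*R\ge0$. This difference has class zero by 1-regularity, so it vanishes.

**Step 3. Construction of the limit.** Fix a smooth form $\theta\in\alpha$ and put
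$$V=\sup\{u\in\mathrm{PSH}(\theta):u\le0\}.$$
The family is nonempty and contains the upper semicontinuous regularization of $V$. Thus $V\in\mathrm{PSH}(\theta)$.

Write $\lambda^{-1}f^*\theta=\theta+dd^c\gamma$ with $\gamma\in L^1$, and set $Lu=\gamma+\lambda^{-1}u\circ f$. By (1),
$$\theta+dd^cLu=\lambda^{-1}f^*(\theta+dd^cu).$$
So $L$ is an order-preserving map from $\mathrm{PSH}(\theta)$ to itself. Subtract a constant from $\gamma$ so that $LV\le0$. Then $LV\le V$ by the definition of $V$, and therefore the sequence $V_n=L^nV$ decreases.

All the $V_n$ are $\theta$-psh, and $\theta\le C\omega$. Lemma 3 therefore gives
$$\langle V_n\rangle\ \ge\ \langle V_{n+1}\rangle=\langle\gamma\rangle+\lambda^{-1}\langle V_n\circ f\rangle\ \ge\ \lambda^{-1}\langle V_n\rangle-C .$$
Hence $(1-\lambda^{-1})\langle V_n\rangle\ge-C$. By monotone convergence, $V_n$ has a limit $V_\infty$ in $L^1$. By Step 2,
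$$\lambda^{-n}(f^n)^*(\theta+dd^cV)=\theta+dd^cV_n\ \longrightarrow\ T_\alpha:=\theta+dd^cV_\infty.\tag{3}$$
The current $T_\alpha$ is positive and closed, and it lies in $\alpha$.

**Step 4. Convergence.** Let $S\in\alpha$ be any positive closed current with zero Lelong numbers. At least one exists by hypothesis. Write $S=\theta+dd^c\varphi$ with $\varphi\le0$. Then
$$\varphi\le V\le0 .$$
By (B) and compactness of $X$, the function $e^{t|\varphi|}$ is integrable for every $t>0$. Corollary 5 gives $\lambda^{-n}|\varphi|\circ f^n\to0$ in $L^1$.

By (1), the currents $\lambda^{-n}(f^n)^*\theta$ and $\lambda^{-n}(f^n)^*S$ differ from the left side of (3) by $dd^c$ of
$$-\lambda^{-n}V\circ f^n\qquad\text{and}\qquad\lambda^{-n}(\varphi-V)\circ f^n,$$
respectively. Both functions are bounded in absolute value by $\lambda^{-n}|\varphi|\circ f^n$. So both sequences of currents converge to $T_\alpha$.

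Finally, any other smooth form in $\alpha$ equals $\theta+dd^cw$ with $w$ smooth. Since $\lambda^{-n}w\circ f^n\to0$ uniformly, it has the same limit. This proves Theorem 1. ∎

## 5. A by-product for big classes

This section is not needed for Theorem 1. A class $\alpha$ is *big* if it contains a closed current $\ge\varepsilon\omega$ for some $\varepsilon>0$. A positive closed current in $\alpha$ has *full mass* if its non-pluripolar Monge–Ampère measure has the same total mass as that of $\theta+dd^cV$.

For big classes, Bayraktar obtained equidistribution in the energy classes $\mathcal E^p$ with $p>k-1$. In [B2, §5.3] he asked whether it holds for all currents of full mass, under the standing assumption
$$\lambda^{-n}V\circ f^n\to0\quad\text{in }L^1.\tag{$\star$}$$
The answer is yes. We use the following special case of a lemma of Darvas, Di Nezza and Lu [DDL, Lemma 4.3].

> If $\{\theta\}$ is big and $\varphi\in\mathrm{PSH}(\theta)$ has full mass, with $\varphi\le V$, then for each $b>1$ there is $\psi_b\in\mathrm{PSH}(\theta)$ such that $\psi_b+(b-1)V\le b\varphi$.

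**Corollary 6.** *Let $f$ be 1-regular, and let $\alpha$ be a big class with $f^*\alpha=\lambda\alpha$ for some $\lambda>1$. Then there is a positive closed current $T_\alpha\in\alpha$ such that $\lambda^{-n}(f^n)^*S\to T_\alpha$ for every positive closed $S\in\alpha$ of full mass. Under $(\star)$, the smooth forms in $\alpha$ have the same limit.*

*Proof.* The class $\alpha-\varepsilon\{\omega\}$ contains a positive current. Pulling it back gives $\varepsilon\delta_n\le\lambda^nm(\alpha)$, so (G) holds. Steps 2 and 3 apply unchanged and give (3).

Write $S=\theta+dd^c\varphi$ with $\varphi\le V$. The quoted lemma gives
$$0\le b(V-\varphi)\le V-\psi_b\le-\psi_b .$$
The Lelong numbers of positive closed currents in $\alpha$ are bounded in terms of their mass $m(\alpha)$. By (B), there is therefore $c>0$ such that $e^{-c\psi}$ is integrable for all $\psi\in\mathrm{PSH}(\theta)$. Hence $e^{cb(V-\varphi)}$ is integrable for every $b>1$.

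Corollary 5 now gives $\lambda^{-n}(V-\varphi)\circ f^n\to0$ in $L^1$. Both assertions follow from (1) and (3). ∎
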